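\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\head}[1]{\par\bigskip\centerline{\bf #1}\nobreak\bigskip}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Invariant Areas in Loop Quantum Gravity:\\
Construction, Classical Limit, and Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I construct area operators in loop quantum gravity that are invariant under spatial diffeomorphisms and need no matter fields. They measure the least area in a homology class and the min-max widths of space, and the widths exist for every closed orientable topology. I determine their spectra, which are discrete. I then prove that all of them have the correct classical limit, for every three-metric, on one fixed sequence of four-valent graphs. For the Hamiltonian constraint regularized by special loops, the operators are exact Dirac observables. Since the classical areas do evolve, it follows that the corresponding scalar-field model cannot describe a universe whose areas expand. I close with some open questions.
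\end{abstract}

\tableofcontents

\section{Why invariant areas?}

The discrete spectrum of area is the best-known prediction of loop quantum gravity \cite{RS,AL}. Suppose that a surface $S$ avoids the vertices of a spin network $s$ and meets its edges transversally. Then $s$ is an eigenstate of the area of $S$, with eigenvalue
\begin{equation}\label{area}
a_s(S)=\sum_{x\in S\cap s}a(j_x)\ ,\qquad
a(j)=\ell\sqrt{j(j+1)}\ ,\qquad \ell=8\pi\beta l_{\rm P}^2\ ,
\end{equation}
where $\beta>0$ is the Barbero--Immirzi parameter. The surface, however, is specified by coordinates. In his review \cite{Kiefer}, Kiefer stresses that this operator commutes neither with diffeomorphisms nor with the Hamiltonian constraint. He asks for an intrinsic definition and records that no concrete one is available.

What is known about this problem?
\begin{itemize}
\item {\em Matter as a reference}: Rovelli \cite{Rovelli} and Smolin \cite{Smolin93} obtained diffeomorphism-invariant areas by adding fields that mark a surface. These operators do not exist in pure gravity.
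\item {\em Dirac observables}: Dittrich and Thiemann \cite{DT} showed in simple models that a discrete kinematical spectrum need not survive the passage to gauge-invariant quantities.
\item {\em Minimal cuts}: These have been used on spin networks with boundary in holography, cf.\ \cite{HH}. Sullivan \cite{Sullivan} approximated area-minimizing hypersurfaces by cuts in arrangements of planes, and I borrow this idea below. A combinatorial width based on orderings of simplices is studied in \cite{Huang}.
\item {\em Min-max theory}: Every closed Riemannian three-manifold has a sequence of intrinsic areas $\omega_1\le\omega_2\le\dots$, the {\em widths} of Gromov and Guth \cite{Gromov,Guth}. They determine the volume through a Weyl law \cite{LMN}. They can be recovered from phase-transition energies \cite{Dey}, but to my knowledge they have not been quantized.
\end{itemize}

\head{Main results}

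Let space $\Sigma$ be closed, connected and oriented. I let the geometry itself select the surface. This leads to an operator $\hat A_\alpha$ for each class $\alpha\in H_2(\Sigma;\Z)$ and an operator $\hat\omega_p$ for each $p\ge1$.
\begin{itemize}
\item {\em Spectrum} (Theorem~\ref{T1}): The operators are self-adjoint, commute with each other, and act on diffeomorphism-invariant states. Their spectra are discrete.
\item {\em Classical limit} (Theorem~\ref{T2}): On one sequence of graphs, chosen independently of the metric, their eigenvalues converge to the Riemannian least areas and widths. Most of the work lies here.
\item {\em Dynamics} (Theorem~\ref{T3}): They commute with the Hamiltonian constraint of \cite{ALM}. For that quantization, Kiefer's problem is thus solved with respect to all constraints. For Thiemann's original constraint \cite{QSD} I obtain only an inequality.
\end{itemize}

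\section{The operators}

Let $s$ be a gauge-invariant spin network with graph $\Gamma$ and non-zero spins $j_e$. Its set of {\em vertices}, $V$, consists of the points near which $\Gamma$ is not a smooth arc. I call a smooth, closed, embedded surface {\em admissible} if it avoids $V$ and is transversal to the edges. It need not be connected. Admissibility is a generic condition, and \eqref{area} holds under it.\footnote{If one insists on analytic surfaces, a $C^1$-small perturbation provides them without changing \eqref{area}.}

\head{Least areas}

For a metric $h$, let $A_\alpha(h)$ be the infimum of the areas of smooth oriented embedded surfaces in the class $\alpha$. The infimum is the same if piecewise smooth integral cycles are admitted, counted with multiplicity. The reason is that the minimizing cycle is a smooth surface with integer multiplicities \cite{Federer}, whose sheets can be pushed apart. In the quantum theory I put
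\begin{equation}\label{defA}
\hat A_\alpha\,s=A_\alpha(s)\,s\ ,\qquad
A_\alpha(s)=\inf\{a_s(S):S\ \mbox{admissible and oriented},\ [S]=\alpha\}\ .
\end{equation}

Orient the edges, and mark one auxiliary vertex on each component of $\Gamma$ that is a smooth circle. Let ${\mathcal C}_\alpha$ be the set of integer edge labellings $c=(c_e)$ whose signed sum around each cycle of $\Gamma$ equals the intersection number of that cycle with $\alpha$. Two such labellings differ by the coboundary of an integer function on the vertices.

\begin{lemma}\label{Lcut}
The infimum in \eqref{defA} is attained, and
\begin{equation}\label{mincut}
A_\alpha(s)=\min_{c\in{\mathcal C}_\alpha}\sum_e|c_e|\,a(j_e)\ .
\end{equation}
\end{lemma}

\begin{proof}
The algebraic intersection numbers of an admissible $S$ with the edges form an element $c\in{\mathcal C}_\alpha$, and $S$ meets $e$ at least $|c_e|$ times. This proves `$\ge$'.

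Conversely, fix $c\in{\mathcal C}_\alpha$ and start from any admissible surface in the class. Adding a small oriented sphere around a vertex changes its labelling by plus or minus the coboundary of that vertex. We can therefore reach the labelling $c$. If an edge now carries intersections of both signs, two consecutive ones have opposite signs. Remove a small disc around each and join the holes by a thin tube along the edge. The new surface is embedded and oriented, lies in the same class, and has two intersections fewer. After finitely many steps it meets each $e$ exactly $|c_e|$ times.
\end{proof}

\head{Widths}

For $\Sigma=S^3$, the usual case in quantum cosmology, there is no non-zero class $\alpha$. One can instead sweep out space by surfaces and ask how large the largest of them must be.

Let ${\mathcal S}$ be the space of measurable subsets of $\Sigma$, modulo null sets. The distance of two sets is the volume $|A\sd B|$ of their symmetric difference. Let $P(A)$ be the perimeter of $A$, that is, the area of its boundary. A {\em $p$-family} is a finite simplicial complex $X$ with a free simplicial involution $x\mapsto-x$ such that $\lambda^p\ne0$. Here $\lambda\in H^1(X/\Z_2;\Z_2)$ is the class of the double cover. The basic example is $S^p$. The classical width is
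\begin{equation}\label{defw}
\omega_p(h)=\inf_{X,\Phi}\ \sup_{x\in X}P(\Phi(x))\ ,
\end{equation}
where $X$ is a $p$-family and $\Phi:X\to{\mathcal S}$ is continuous with $\Phi(-x)=\Sigma\setminus\Phi(x)$.

In the quantum theory, volume resides in the vertices, so the contents of a region are described by a subset $U\subset V$. The least value of \eqref{area} on the admissible boundary of a region containing exactly the vertices $U$ is
\begin{equation}\label{cut}
C(U)=\sum_{e\ {\rm joins}\ U\ {\rm to}\ V\setminus U}a(j_e)\ .
\end{equation}
Indeed, each of these edges must be crossed. Equality holds for a thin regular neighbourhood of $U$ together with the edges that have both ends in $U$.

A moving surface is described by a point $u$ of the cube $Q=[0,1]^V$. A vertex $v$ is inside if $u_v=1$, outside if $u_v=0$, and in the process of being crossed otherwise. The {\em corners} of $u$ are the sets $U$ with
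\[
\{v:u_v=1\}\subset U\subset\{v:u_v>0\}\ .
\]
Let $E(u)$ be the maximum of $C(U)$ over the corners of $u$. The counterpart of \eqref{defw} is
\begin{equation}\label{defwq}
\hat\omega_p\,s=\omega_p(s)\,s\ ,\qquad
\omega_p(s)=\min_{X,\Psi}\ \max_{x\in X}E(\Psi(x))\ ,
\end{equation}
where $X$ is a $p$-family and $\Psi:X\to Q$ is continuous with $\Psi(-x)=1-\Psi(x)$. The minimum exists because $E$ takes finitely many values. For $p=1$, a region is turned into its complement one vertex at a time, and the largest area encountered is minimized.

\head{Spectrum}

\begin{theorem}\label{T1}
The operators $\hat A_\alpha$ and $\hat\omega_p$ are self-adjoint on the gauge-invariant Hilbert space and commute with each other. Every diffeomorphism commutes with $\hat\omega_p$. A diffeomorphism $\varphi$ takes $\hat A_\alpha$ into $\hat A_{\varphi_*\alpha}$, so it commutes with $\hat A_\alpha$ if it is isotopic to the identity. All spectra are contained in the discrete set
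\[
{\mathcal A}=\Big\{\sum_{i=1}^k a(j_i):\ k\ge0,\ j_i=\tfrac12,1,\tfrac32,\dots\Big\}\ .
\]
For primitive $\alpha$, the spectrum of $\hat A_\alpha$ is all of ${\mathcal A}$. For every $p$, the spectrum of $\hat\omega_p$ consists exactly of the sums with $\sum_ij_i\in\Z$.
\end{theorem}

\begin{proof}
The operators are real and diagonal in an orthonormal spin-network basis. This gives self-adjointness on the maximal domains, and commutativity. Their definitions use no background structure, which gives the behaviour under diffeomorphisms. By \eqref{mincut} and \eqref{cut} the eigenvalues lie in ${\mathcal A}$, and ${\mathcal A}$ has finitely many elements below any bound.

If $\alpha$ is primitive, Poincar\'e duality provides a loop with intersection number one with $\alpha$. Disjoint parallel copies with spins $j_1,\dots,j_k$ give $A_\alpha(s)=\sum_ia(j_i)$.

The spins at each vertex have an integer sum. Summing over $U$ shows that the spins in \eqref{cut} have an integer sum too. Conversely, let $J=\sum_ij_i$ be a positive integer. Join two vertices by edges with spins $j_i$, and attach a loop of spin $J$ to each vertex. Intertwiners exist, since spin $J$ occurs both in $\bigotimes_ij_i$ and in $J\otimes J$. Now $E$ equals $\sum_ia(j_i)$ on the square $Q$, except at the two points $(0,0)$ and $(1,1)$. An equivariant map into these two points would force $\lambda=0$. Hence $\omega_p(s)=\sum_ia(j_i)$. The value zero is attained on the empty network.
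\end{proof}

The parity condition is the familiar one for separating surfaces \cite{AL}. The smallest non-zero width is $\sqrt2\,\ell$.

Because the eigenvalues are constant on diffeomorphism classes, the same formulae define self-adjoint operators on the space of diffeomorphism-invariant states. They also do so on the space ${\mathcal H}_{\rm vtx}$ used in \cite{ALM}, where one averages only over diffeomorphisms that fix the vertices. If large diffeomorphisms are treated as gauge and $H_2(\Sigma;\Z)\neq0$, one replaces $\hat A_\alpha$ by $\min_{\alpha\ne0}\hat A_\alpha$. Theorems~\ref{T2} and \ref{T3} hold for this operator as well, by the same proofs.

\section{The classical limit}

Do these operators measure what their names suggest? Two standard classes of semiclassical states show that this is not automatic.
\begin{itemize}
\item {\em Weaves}: A weave of small disjoint circles reproduces the areas of fixed smooth surfaces \cite{ARS}. But it has $A_\alpha(s)=\omega_p(s)=0$, because a surface that is free to move avoids every circle.
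\item {\em Cubic graphs}: Take the flat unit torus and a lattice of $M^3$ cubes with $a(j_e)=1/M^2$. There are $M^2$ closed lattice lines in direction $i$, each with intersection number $\alpha_i$. By \eqref{mincut},
\[
A_\alpha(s)=|\alpha_1|+|\alpha_2|+|\alpha_3|
\]
for every $M$, whereas $A_\alpha(h)=(\alpha_1^2+\alpha_2^2+\alpha_3^2)^{1/2}$.
\end{itemize}
The graphs must therefore be connected and contain sufficiently many directions.

The dual graph of a triangulation has a vertex in each tetrahedron and an edge through each triangle $f$. I write $j_f$ for the spin on this edge and $|f|_h$ for the area of $f$.

\begin{theorem}\label{T2}
There is a sequence of triangulations $T_n$ of $\Sigma$, with dual graphs $\Gamma_n$, such that the following holds for every smooth metric $h$. Let $s_n$ be spin networks on $\Gamma_n$, with $l_{\rm P}$ depending on $n$, such that
\begin{equation}\label{peaked}
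\max_f\left|\ln\frac{a(j_f)}{|f|_h}\right|\longrightarrow0\ .
\end{equation}
Then, for all $\alpha$ and all $p$,
\[
A_\alpha(s_n)\longrightarrow A_\alpha(h)\ ,\qquad
\omega_p(s_n)\longrightarrow\omega_p(h)\ .
\]
Spin networks obeying \eqref{peaked} exist whenever $l_{\rm P}$ tends to zero sufficiently fast.
\end{theorem}

Nothing is assumed about the intertwiners. The theorem thus extends to any superpositions in which \eqref{peaked} holds with probability tending to one, such as coherent states that are sharply peaked on the areas $|f|_h$. In these states the distributions of $\hat A_\alpha$ and $\hat\omega_p$ concentrate at the classical values.

The rest of this section contains the proof. Let $A_\alpha^n$ and $\omega_p^n$ be the numbers \eqref{mincut} and \eqref{defwq} for $\Gamma_n$, with $a(j_f)$ replaced by $|f|_h$. Both expressions are monotone and homogeneous of degree one in the edge weights. For the convergence statement it therefore suffices to prove
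\begin{equation}\label{goal}
A_\alpha^n\to A_\alpha(h)\ ,\qquad\omega_p^n\to\omega_p(h)\ .
\end{equation}
I identify a subset of $V$ with the corresponding union of tetrahedra, so that $C(U)=P(U)$.

\head{The triangulations}

Fix a smooth triangulation $K$ of $\Sigma$ with $D$ vertices. Realize it in $\R^D$ with its vertices at the basis vectors. On each tetrahedron, $h$ is then a smooth tensor field comparable to the Euclidean metric. The letter $\kappa$ will denote constants that depend only on $K$ and $h$. On a tetrahedron of $K$, each coordinate $x_i$ is either non-constant or zero. Hence no hyperplane $x_i={\rm const}\ne0$ contains such a tetrahedron.

Enumerate the rational affine hyperplanes of $\R^D$ as $H_1,H_2,\dots$ Cut $K$ by $H_1,\dots,H_n$ and by the cubical grid $x_i\in(\Z+\frac12)\zeta_n$. Let $T_n$ be the barycentric subdivision of the resulting polyhedral complex.

A closed grid cube meets at most $n+2D$ of the cutting hyperplanes. The number of triangles of $T_n$ in it is thus bounded independently of $\zeta_n$, and each has Euclidean area at most $D\zeta_n^2$. Choose $\zeta_n\le1/n$ so small that their total Euclidean area is at most $1/n$ in every cube. This defines $T_n$. Note that every finite union of rational polytopes in $\Sigma$ is a subcomplex of $T_n$ for all large $n$.

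I shall also use the edgewise subdivisions $K_m$ of $K$ \cite{EG}. Their tetrahedra are rational, have size of order $1/m$, and come in finitely many shapes. Linear interpolants of a smooth function on $K_m$ therefore converge to it uniformly, together with their gradients.

The spin networks of the theorem can now be exhibited. Let $m=m(n)$ be the largest $m\le n$ such that $T_n$ refines $K_m$; then $m(n)\to\infty$. Give each edge of $K_m$ the length measured by $h$ at its midpoint. For large $m$ this defines a piecewise flat metric that differs from $h$ by $O(1/m)$. Its triangle areas $a_f$ on $T_n$ satisfy $a_f/|f|_h\to1$ uniformly. Each tetrahedron of $T_n$ is Euclidean in this metric, so each of its face areas is strictly less than the sum of the other three. For $\ell$ small enough, the integer spins $j_f=\lfloor a_f/\ell\rfloor$ obey the same inequalities, and $a(j_f)/a_f$ is as close to one as we wish. Intertwiners then exist at all vertices, and \eqref{peaked} holds.

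\head{Convergence of the least areas}

A labelling of the edges of $\Gamma_n$ is a simplicial two-chain of $T_n$, and adding a coboundary means adding boundaries of tetrahedra. So ${\mathcal C}_\alpha$ is the set of simplicial cycles in the class $\alpha$. It follows that $A^n_\alpha\ge A_\alpha(h)$.

For the converse, let $S$ be a smooth surface in the class and let $\varepsilon>0$. Collapsing a thin collar of $S$ gives a smooth map $\theta:\Sigma\to\R/\Z$ with $\int|{\rm d}\theta|<|S|_h+\varepsilon$, whose regular level sets represent $\alpha$. Interpolate $\theta$ on a fine $K_m$ and perturb its vertex values to rational ones, keeping this inequality. By the coarea formula, the mean area of the level sets is less than $|S|_h+\varepsilon$. Their area depends continuously on the level, except at the finitely many vertex values. Some rational level set therefore has area less than $|S|_h+\varepsilon$. For large $n$ it is a simplicial cycle of $T_n$. This proves the first half of \eqref{goal}.

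The same argument gives an approximation of regions.

\begin{lemma}\label{Lapprox}
Let $A_0$ have finite perimeter and let $\eta>0$. There is a finite union $A$ of rational polytopes with $|A\sd A_0|<\eta$ and $P(A)<P(A_0)+\eta$.
\end{lemma}

\begin{proof}
There are smooth functions $u_k\to1_{A_0}$ in $L^1$ with $\int|{\rm d}u_k|\to P(A_0)$, cf.\ \cite{Maggi}. By interpolation we may take them to be piecewise linear and rational. Fix a small $\sigma>0$. The coarea formula gives rational levels $t_k\in(\sigma,1-\sigma)$ with
\[
\limsup_k P(\{u_k>t_k\})\le\frac{P(A_0)}{1-2\sigma}\ .
\]
Moreover, $|\{u_k>t_k\}\sd A_0|\le\|u_k-1_{A_0}\|_1/\sigma\to0$.
\end{proof}

\head{The widths from below}

Let $\Psi:X\to Q$ attain $\omega_p^n$, where $T_n$ has more than $p$ tetrahedra. Restriction to the $p$-skeleton is injective on $H^p$, so we may assume $\dim X=p$.

The set $\{E\le\omega_p^n\}$ is a subcomplex of $Q$, and the involution preserves it and its skeleta. Apply cellular approximation inside it, on one simplex of each antipodal pair at a time. We may then assume that at most $p$ coordinates of each $\Psi(x)$ lie strictly between $0$ and $1$. Since $S^p$ is $(p-1)$-connected, there is also an odd map $g:X\to S^p\subset\R^{p+1}$.

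On each tetrahedron $\tau$ choose a non-constant affine function $y$. With $u=\Psi(x)$, put
\[
F_\tau(x)=(2u_\tau-1)+u_\tau(1-u_\tau)\sum_{k=1}^{p+1}g_k(x)\,y^k\ ,\qquad
\Phi(x)=\bigcup_\tau\ \{F_\tau(x)>0\}\ .
\]
The polynomial $F_\tau(x)$ is odd in $x$ and never vanishes identically. Its zero set in $\tau$ has no volume. Hence $\Phi$ is continuous and $\Phi(-x)=\Sigma\setminus\Phi(x)$.

The set $\Phi(x)$ consists of the corner $\{u=1\}$ and parts of at most $p$ further tetrahedra. Each part is bounded by four faces and at most $p+1$ plane sections. Therefore
\begin{equation}\label{lower}
\omega_p(h)\le\omega_p^n+\kappa\,p(p+5)\,\zeta_n^2\ .
\end{equation}

\head{The widths from above}

This direction is harder. Approximating each member of a sweepout is not enough, because the approximants must be joined one tetrahedron at a time, coherently in all parameters and with little gain of area. The scheme follows the interpolation method of Almgren and Pitts \cite{Pitts}. The interpolation itself will be done by unions and intersections.

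I need two standard properties of the perimeter \cite{Maggi}. It is lower semicontinuous on ${\mathcal S}$, and for sets of finite perimeter
\begin{equation}\label{submod}
0\le P(A)+P(B)-P(A\cup B)-P(A\cap B)\le2\mu_A(\partial B)\ ,
\end{equation}
where $\mu_A$ is the area measure on the reduced boundary of $A$.

\begin{lemma}\label{Lbox}
Let $R$ be the intersection of $\Sigma$ with a closed coordinate box of side $r$, bounded by hyperplanes $x_i={\rm const}\ne0$. If $R$ is a subcomplex of $T_n$, its tetrahedra can be ordered so that every initial union $Z$ obeys $P(Z)\le\kappa(r^2+1/n)$.
\end{lemma}

\begin{proof}
Order the tetrahedra lexicographically by the index $k\in\Z^D$ of their grid cube, and arbitrarily within one cube. Let $k$ be the cube of the last tetrahedron of $Z$. A boundary triangle of $Z$ lies on the boundary of the box, or lies in the closed cube $k$, or separates tetrahedra in cubes $k'<k<k''$.

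In the last case, let $i$ be the first place where $k'$ and $k''$ differ. Then $k''_i=k'_i+1$, and $k_i$ is one of these two numbers. The triangle thus lies in one of the $2D$ hyperplanes bounding the cube $k$.

The boundary of $Z$ is therefore covered by $4D$ hyperplane sections of $R$, each of area at most $\kappa r^2$, and by the triangles in one cube.
\end{proof}

The next lemma is the key step. It contracts all configurations near a given region to a single one, at almost no cost in area.

\begin{lemma}\label{Lcontract}
Let $A_0$ have finite perimeter, and let $\varepsilon,\rho>0$. There is a $\delta\in(0,\rho)$ such that the following holds for all large $n$. Let ${\mathcal N}\subset Q$ consist of the points all of whose corners lie at distance less than $\delta$ from $A_0$. Then there is a homotopy $G_t:{\mathcal N}\to Q$ from the inclusion to a constant map, such that every corner $Y$ of $G_t(u)$ obeys
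\[
|Y\sd A_0|<2\delta\ ,\qquad P(Y)\le E(u)+\varepsilon\ .
\]
\end{lemma}

\begin{proof}
Put $\eta=\varepsilon/16$. I first make four choices.
\begin{enumerate}
\item By semicontinuity, choose $\delta_1$ such that $P(Y)\ge P(A_0)-\eta$ whenever $|Y\sd A_0|<2\delta_1$. Then choose a rational $r$ such that $\kappa r^2\le\eta/2$ in Lemma~\ref{Lbox}, and such that boxes of side $r$ meet $\Sigma$ in volume less than $\delta_1$.
\item For $\vartheta\in(0,1)$ consider the grid $x_i\in(\Z+\vartheta)r$. A point lies on at most $D$ of these grids. Hence, for some rational $\vartheta$, the grid has $\mu_{A_0}$-measure at most $\eta$. Let $R_1,\dots,R_L$ be the intersections of its boxes with $\Sigma$. Put $W_k=R_1\cup\dots\cup R_k$ and $W_0=\emptyset$.
\item Choose $\delta<\min(\delta_1,\rho)$ such that $P(Y)\ge P(Y_0)-\eta$ whenever $|Y\sd Y_0|<3\delta$. Here $Y_0$ runs through the finitely many sets $A_0\cap W_k$, $A_0\cup W_k$, $A_0^c\cap W_k$ and $A_0^c\cup W_k$.
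\item Choose $A$ by Lemma~\ref{Lapprox}, with $|A\sd A_0|<\delta$ and $P(A)<P(A_0)+\eta$.
\end{enumerate}

For large $n$, the sets $A$ and $R_k$ are subcomplexes of $T_n$, and $\kappa/n\le\eta/2$. Order all tetrahedra box by box, using Lemma~\ref{Lbox} in each box. Every initial union then has the form $U=W\cup Z$, where $W$ is some $W_k$, the set $Z$ lies in one box, and $P(Z)\le\eta$. I claim that
\begin{equation}\label{claim}
P\big(B\cup(A\cap U)\big)\le P(B)+8\eta
\qquad\mbox{whenever}\quad|B\sd A_0|<2\delta\ .
\end{equation}
Using the left inequality of \eqref{submod} twice, then choices 3 and 4, and finally the right inequality with choice 2, we find
\begin{align*}
P\big(B\cup(A\cap W)\big)-P(B)
&\le P(A\cap W)-P(B\cap A\cap W)\\
&\le P(A)+P(W)-P(A\cup W)-P(B\cap A\cap W)\\
&\le P(A_0)+P(W)-P(A_0\cup W)-P(A_0\cap W)+3\eta\\
&\le5\eta\ .
\end{align*}
Adjoining $A\cap Z$ costs at most
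\[
P(A\cap Z)\le P(A)+P(Z)-P(A\cup Z)\le3\eta\ ,
\]
by choices 1 and 4. This proves \eqref{claim}. All choices are symmetric under taking complements, so \eqref{claim} also holds with $A_0^c$ and $A^c$ in place of $A_0$ and $A$.

Let $v_t$ be the path from $0$ to $1$ along edges of $Q$ that switches on the tetrahedra in the chosen order. Its corners are the sets $U$. The homotopy consists of two stages, with maxima and minima taken in each coordinate:
\[
u\ \mapsto\ \max\big(u,\min(1_A,v_t)\big)\ ,\qquad\mbox{then}\qquad
u\ \mapsto\ \min\big(\max(u,1_A),\max(1_A,1-v_t)\big)\ .
\]
The first stage leads from $u$ to $\max(u,1_A)$, and the second from there to $1_A$.

Every corner $Y$ of $\max(u,v)$ is the union of a corner of $u$ and a corner of $v$, namely $Y\cap\{u>0\}$ and $Y\cap\{v>0\}$. The analogous statement holds for minima and intersections. The corners in the first stage thus have the form $B\cup(A\cap U)$, where $B$ is a corner of $u$. Those in the second stage are complements of sets $(B\cup A)^c\cup(A^c\cap U)$. Applying \eqref{claim} once or twice bounds their perimeter by $P(B)+16\eta$. All of them lie between $B\cap A$ and $B\cup A$, so their distance from $A_0$ is less than $2\delta$.
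\end{proof}

Now let $\Phi:X\to{\mathcal S}$ be any map admitted in \eqref{defw}, with $P(\Phi(x))\le w$ for all $x$. Put $q=\dim X$ and fix $\varepsilon>0$.

Define radii $\rho_q>\dots>\rho_0$ as follows. Start with $\rho_q=1$. Given $\rho_k$, apply Lemma~\ref{Lcontract} with $\rho=\rho_k/3$ at every point $A_0$ of the compact set $\Phi(X)$. Select finitely many of the balls of radius $\delta/2$ about these points that cover $\Phi(X)$. Call them the $k$th cover, and let $\rho_{k-1}$ be the least of their values $\delta/4$.

Subdivide $X$ so that each simplex is disjoint from its antipode and has an image of diameter less than $\rho_0$. I construct $\Psi$ skeleton by skeleton, so that on the $k$-skeleton every corner $B$ of $\Psi(x)$ obeys
\begin{equation}\label{induction}
|B\sd\Phi(x)|<\rho_k\ ,\qquad P(B)\le w+(k+1)\varepsilon\ .
\end{equation}
It is enough to treat one simplex of each antipodal pair and to put $\Psi(-x)=1-\Psi(x)$ on the other.

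On the vertices, use Lemma~\ref{Lapprox}. Next let $\sigma$ be a $k$-simplex with $k\geq1$. Choose a ball of the $k$th cover, with data $A_0$ and $\delta$, that meets $\Phi(\sigma)$. Then $\Phi(\sigma)$ lies within $3\delta/4$ of $A_0$. By \eqref{induction} for $k-1$, we have $\Psi(\partial\sigma)\subset{\mathcal N}$. The homotopy of Lemma~\ref{Lcontract} extends $\Psi$ over $\sigma$, regarded as the cone on its boundary. The new corners lie within $2\delta+3\delta/4<\rho_k$ of $\Phi(x)$, and the bound on the perimeter increases by at most $\varepsilon$. This proves \eqref{induction}.

Lemmas~\ref{Lapprox} and \ref{Lcontract} were needed for only finitely many sets, so the construction works for all large $n$. It gives $\omega_p^n\le w+(q+1)\varepsilon$. Letting first $\varepsilon\to0$ and then $w\to\omega_p(h)$, we obtain $\limsup_n\omega_p^n\le\omega_p(h)$. Together with \eqref{lower}, this proves \eqref{goal} and Theorem~\ref{T2}. \hfill$\Box$

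\section{The Hamiltonian constraint}

The graph-changing Hamiltonian constraints considered here act in small neighbourhoods of the vertices. I distinguish two versions.
\begin{itemize}
\item {\em Arcs}: Thiemann's constraint \cite{QSD} inserts arcs between edges close to a vertex and changes the spins on the short segments so created.
\item {\em Special loops}: The constraint of Assanioussi, Lewandowski and M\"akinen \cite{ALM} has a Euclidean part that adds, or by duality removes, a small loop meeting the graph at one vertex only. Its Lorentzian part is built from flux operators at the vertices and acts only on intertwiners. The vertices and the spins of all other edges are unchanged. The Hamiltonian of the scalar-field model in \cite{AALM} has the same structure.
\end{itemize}

\begin{theorem}\label{T3}
{\rm (a)} Let $s'$ agree with $s$ outside disjoint balls, each of which meets the graph of $s$ in a star around one vertex. Then $A_\alpha(s')\le A_\alpha(s)$ for all $\alpha$.

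{\rm (b)} Let $s$ and $s'$ have the same vertices and differ only in their intertwiners and in contractible loops, each attached at a single vertex. Then $A_\alpha(s')=A_\alpha(s)$ and $\omega_p(s')=\omega_p(s)$ for all $\alpha$ and $p$.

In particular, the special-loop constraint, its adjoint and their symmetrization have no matrix elements between different eigenspaces of $\hat A_\alpha$ or $\hat\omega_p$, for any lapse function.
\end{theorem}

\begin{proof}
(a) Subdivide the edges at the boundaries of the balls, and place a minimizing labelling $c$ for $s$ on the outer parts of the edges. Extend it by zero to the edges of $s'$ inside the balls. A cycle of $s'$ is homologous in $\Sigma$ to the cycle of $s$ obtained by replacing its pieces inside the balls by paths in the stars. The extended labelling therefore belongs to ${\mathcal C}_\alpha$ for $s'$, and it has the same cost. Now apply \eqref{mincut}.

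(b) A contractible loop has $c_e=0$ for every $c\in{\mathcal C}_\alpha$, and it occurs in no cut \eqref{cut}. Intertwiners enter neither formula.
\end{proof}

For the special-loop constraint, the operators of Theorem~\ref{T1} thus commute with all constraints and map solutions into solutions. They are Dirac observables of pure quantum gravity with a discrete area spectrum. The loss of discreteness found in the models of \cite{DT} does not occur for them.

For Thiemann's constraint, part (a) shows that no number of applications to a spin network can raise a least area. I claim nothing about the solutions of that constraint, where a network can descend from several different parents \cite{TV}.

\head{Can the universe expand?}

Theorem~\ref{T3} also has an unwelcome consequence. In the model of \cite{AALM}, a massless scalar field $\phi$ serves as time, and diffeomorphism-invariant states evolve according to a Schr\"odinger equation. Consider the flat Friedmann solution on $\Sigma=T^3$. The Friedmann equation gives ${\rm d}\ln a/{\rm d}\phi=\sqrt{4\pi G/3}$ on the expanding branch, where $a$ is now the scale factor. Hence
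\begin{equation}\label{expand}
\frac{A_\alpha(h(\phi))}{A_\alpha(h(0))}
=\frac{\omega_p(h(\phi))}{\omega_p(h(0))}
=\exp\Big(\sqrt{\tfrac{16\pi G}{3}}\;\phi\Big)\qquad(\alpha\ne0)\ .
\end{equation}
By Theorem~\ref{T2} there are initial states in which $\hat A_\alpha$ and $\hat\omega_p$ are sharply peaked at the classical values.

By Theorem~\ref{T3}, on the other hand, the Hamiltonian is block diagonal with respect to the joint eigenspaces of these operators. Take any self-adjoint realization that respects the blocks; this is automatic if the Hamiltonian is essentially self-adjoint on finite combinations of spin networks. Then {\em the probability distributions of all $\hat A_\alpha$ and $\hat\omega_p$ are independent of $\phi$, in every state}. No state follows \eqref{expand}.

That constraints of this kind are too local was first argued by Smolin \cite{Smolin96}, and the absence of propagation for special loops is noted in \cite{TV}. The new element is that the conserved quantities are now identified, through Theorem~\ref{T2}, with intrinsic areas whose classical evolution is known. Their conservation contradicts general relativity already for the homogeneous solution.

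\section{Some questions}

Several questions remain open:
\begin{itemize}
\item How fast is the convergence in Theorem~\ref{T2}, and which graphs are optimal for a given Planck length?
\item Does the classical limit hold for statistically isotropic random graphs, perhaps up to a constant factor?
\item Does the volume obtained from $\hat\omega_p$ through the Weyl law agree with the usual volume operators on semiclassical states?
\item Which graph-changing Hamiltonian constraints reproduce \eqref{expand}?
\item For such a constraint, is there a Dirac observable corresponding to the greatest width attained by a recollapsing universe? Is its spectrum discrete?
\end{itemize}

\end{document}
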